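\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Universally Strategyproof Facility Location:\\ Phantom Points and the Power of One Extra Facility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized mechanism is universally strategyproof if truthful reporting stays optimal after its coins are revealed. For locating $k$ facilities on the line, randomization is known to overcome strong deterministic lower bounds, but the mechanisms that do so are only known to be strategyproof in expectation. We determine what survives under the stronger notion. For two facilities and $n$ agents, the best approximation of the utilitarian social cost is $\Theta(n)$. For $k\geq 3$ facilities and $n\geq k+21$ agents, no universally strategyproof mechanism has a finite approximation ratio, for either the utilitarian or the egalitarian social cost.

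A single extra facility removes this obstacle. We give a universally strategyproof mechanism that opens at most $k+1$ facilities and whose expected egalitarian cost is at most $8k^2$ times the optimum for $k$ facilities, for every $n$. It builds on the use of predictions as phantom points in learning-augmented mechanism design, with a random hierarchy of points in place of the prediction.
\end{abstract}

\section{Introduction}

In strategic facility location, $n$ agents report points on the line, a mechanism opens $k$ facilities, and each agent pays her distance to the nearest one. The problem has been the main test case for mechanism design without money since the work of Procaccia and Tennenholtz~\cite{PT}. With one facility, the median is strategyproof and minimizes the total distance. With more facilities, deterministic mechanisms do badly. Their approximation ratio is linear in $n$ for $k=2$, and that of anonymous ones is infinite for $k\geq3$~\cite{LSWZ,FT14}.

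The usual remedy is randomization. It gives finite ratios for every $k$~\cite{FT16}, and constant ratios for the total distance when $k=2$~\cite{LSWZ} and, as shown recently, when $k=3$~\cite{AMS,Jia}. These mechanisms are strategyproof \emph{in expectation}. Their incentive guarantee assumes that agents are risk neutral and know nothing about the random seed. The standard way to drop these assumptions is \emph{universal} strategyproofness~\cite{NR}, which asks for a lottery over deterministic strategyproof mechanisms. This raises the following question:

\begin{center}
\textit{Can universally strategyproof mechanisms overcome the deterministic barriers\\ for locating several facilities?}
\end{center}

The deterministic lower bounds do not answer it. Every mechanism in the support of a lottery may have an infinite ratio while the lottery has a small one, because each may fail on different instances. For one facility in the plane, universally strategyproof mechanisms do beat the coordinatewise median~\cite{Barak}. For several facilities on the line, to our knowledge, no finite upper bound was known for $k\geq 3$, and the only known lower bounds were constants.

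Our starting point is an idea of Agrawal, Balkanski, Gkatzelis, Ou, and Tan~\cite{ABGOT}. They insert a prediction into a median rule as a \emph{phantom point}. Since the phantom does not depend on the reports, it can guide the outcome without harming incentives. They also use phantoms for lower bounds, by showing that a guarantee dictates where the phantoms lie and then building an instance around them. We have no prediction, so we draw random phantoms at every scale, as guesses for the boundaries between clusters of agents. Our lower bounds likewise first identify the side toward which a shared facility is pulled, and then exploit it.

\subsection{Our results}

\textbf{One extra facility.} We give an anonymous, universally strategyproof mechanism that opens at most $k+1$ facilities. Its expected egalitarian cost is at most $8k^2$ times the optimum for $k$ facilities (Theorem~\ref{thm:upper}).

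\vspace{5pt}
\textbf{No extra facility.} The extra facility is necessary. For $k\geq3$ and $n\geq k+21$, every universally strategyproof mechanism with $k$ facilities has an infinite ratio for both objectives (Theorem~\ref{thm:three}). For $k=2$, the utilitarian ratio is at least $(n-4)/4$ (Theorem~\ref{thm:two}), which matches the upper bound $n-2$ of~\cite{PT} up to a constant factor. Neither bound assumes anonymity or restricts where facilities may be placed, and both apply to the robustness of mechanisms with predictions. For the utilitarian cost and large $n$, the two incentive notions compare as follows.

\begin{center}
\begin{tabular}{l|ccc}
 & $k=2$ & $k=3$ & $k\geq4$\\ \hline
strategyproof in expectation & $\leq 3.52$~\cite{Jia} & $\leq 6$~\cite{Jia} & $\leq n$~\cite{FT16}\\
universally strategyproof (this paper) & $\Theta(n)$ & $\infty$ & $\infty$
\end{tabular}
\end{center}

\subsection{Related work}

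\textbf{Deterministic mechanisms.} Moulin~\cite{Moulin} characterized strategyproof single-facility rules as medians with phantom points. For two facilities, Lu et al.~\cite{LSWZ} proved a linear lower bound, and Fullerton et al.~\cite{FHP} extended it to approximate strategyproofness. The closest work to ours is by Fotakis and Tzamos~\cite{FT14}. They characterized the deterministic two-facility mechanisms with finite ratio, and ruled out deterministic anonymous ones for $k\geq3$. We borrow two of their techniques: parking agents far away to occupy facilities, and sliding a nearby pair of agents along the line. Their theorems need a uniform guarantee on all instances, which a mechanism drawn from a lottery may lack, so our proofs do not use them.

\vspace{5pt}\noindent
\textbf{Randomized mechanisms.} The ratio $4$ of Lu et al.~\cite{LSWZ} for two facilities was improved by Ma and Peng~\cite{MP} and by Jia~\cite{Jia}. For three facilities, Aziz et al.~\cite{AMS} obtained the ratio $8$ and Jia the ratio $6$. The Equal Cost mechanism~\cite{FT16} has egalitarian ratio $2$ for all $k$. By our lower bounds, none of these can be implemented as a lottery over deterministic strategyproof mechanisms (for Equal Cost, when $k\geq3$).

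\vspace{5pt}\noindent
\textbf{Other ingredients.} Randomly shifted dyadic grids are a standard tool in geometric approximation~\cite{Arora}. Placing a facility beyond an agent to deter exaggeration appears in~\cite{LSWZ,FT14}. Our stopping rule follows the logic of a uniform-price auction.

\section{Preliminaries}

A profile $P=(p_1,\dots,p_n)\in\R^n$ lists the agents' locations. If the set of facilities is $F$, an agent at $p$ has cost $d(p,F)=\min_{h\in F}|p-h|$. The egalitarian social cost is $C^e(F,P)=\max_i d(p_i,F)$, and the utilitarian social cost is $C^u(F,P)=\sum_i d(p_i,F)$. We write $\OPT^e_k(P)$ and $\OPT^u_k(P)$ for their minima over sets of at most $k$ points.

A deterministic mechanism $f$ is \emph{strategyproof} if $d(p_i,f(P))\leq d(p_i,f(P_{-i},p'))$ for all $P$, $i$, and $p'$. A \emph{universally strategyproof} mechanism draws such an $f$ from a distribution that does not depend on the reports. Its approximation ratio for an objective is the least $\rho$ such that, on every profile, the expected social cost is at most $\rho$ times the optimum for $k$ facilities. Since $C^e\leq C^u\leq nC^e$, one ratio is finite exactly when the other is.

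We often use the following fact from~\cite{LSWZ}. It follows by changing the reports one at a time.

\begin{lemma}\label{lem:joint}
Let $f$ be deterministic and strategyproof. If $P'$ is obtained from $P$ by changing the reports of some agents who all report $p$ in $P$, then $d(p,f(P))\leq d(p,f(P'))$.
\end{lemma}

\section{Minimizing the egalitarian social cost with one extra facility}

We first describe a rule for a fixed set of phantom points. We then let the reports determine how many phantoms are used.

\subsection{Warm-up: a fixed set of phantom points}

Suppose that phantom points cut the line into cells $[l,r)$. In each cell that contains a report, open a facility at the largest one, called the \emph{top} of the cell. This is the \textsc{MinMaxP} rule of~\cite{ABGOT}, run inside the cell with prediction $r$.

An agent near $l$ could step across $l$ and obtain a facility there, so we grant her this option directly. A nonempty cell \emph{claims} $l$ if it contains a report $q$ with $q-l<\mathrm{top}-q$, and we open a facility at every claimed point. An agent at $p$ now pays at most $\min\{p-l,\mathrm{top}-p\}$. If $p$ is below the top, no report of hers creates a facility in $(l,\mathrm{top})$, so the rule is strategyproof. The difficulty is to bound the number of facilities without letting agents gain by influencing the set of phantoms.

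\subsection{The phantom grid mechanism}

\textbf{The phantoms.} Let $G_0$ be a uniformly random translate of $\Z$. For $\ell<0$, let $G_\ell=G_0+2^\ell\Z$. For $\ell\geq 0$, let $G_{\ell+1}$ consist of every second point of $G_\ell$, with the parity chosen by a fair coin. Each $G_\ell$ is a uniformly random translate of $2^\ell\Z$. By the Borel--Cantelli lemma, $d(0,G_\ell)\to\infty$ almost surely as $\ell\to\infty$, and we only use grids with this property. The points of $G_\ell\setminus G_{\ell+1}$ are the phantoms of \emph{level} $\ell$.

\vspace{5pt}\noindent
\textbf{The steps.} We process the phantoms by decreasing level, and from left to right within a level. Each phantom $m$ takes two consecutive steps: it is first \emph{proposed} and then \emph{confirmed}. Between these steps it is \emph{pending}. The phantoms proposed so far cut the line into cells $[l,r)$. If $m$ splits $[l,r)$, then the \emph{active cell} of its proposal is $[l,r)$, and the active cell of its confirmation is $[l,m)$.

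After each step, tops and claims are defined as in the warm-up, with one exception. If the pending phantom $m$ is claimed by the cell on its right, and the cell on its left is nonempty, then the top of the left cell is $m$. The claim of the left cell is then evaluated against this top. Let $F_s(P)$ be the set of tops and claimed points after step $s$, and let $N_s(P)=|F_s(P)|$.

At all sufficiently high levels, $F_s(P)$ consists of the largest report alone. Within a level, only finitely many steps change $F_s(P)$. At all sufficiently low levels, $F_s(P)$ is the set of reports. Thus the following mechanism is well defined.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{\textsc{Phantom Grid} mechanism.}
Draw the grid. Let $T$ be the first step with $N_T(P)>k$, and let $T-1$ be the step before it.
\begin{itemize}
\item If there is no such step, set $T=\infty$ and open a facility at every reported location.
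\item If the active cell of step $T$ makes no claim after step $T-1$, return $F_{T-1}(P)$.
\item Otherwise, return $F_T(P)$.
\end{itemize}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:upper}
The \textsc{Phantom Grid} mechanism is anonymous and universally strategyproof. It opens at most $k+1$ facilities, and its expected egalitarian cost is at most $8k^2\cdot\OPT^e_k(P)$.
\end{theorem}

We first record how the facilities respond to steps and to reports.

\begin{lemma}\label{lem:steps}
\begin{enumerate}
\item[(a)] A step changes no facility, top, or claim outside its active cell. It increases $N$ by $0$ or $1$.
\item[(b)] If the active cell makes no claim before a step, then either $N$ increases, or $F$ is unchanged and no part of that cell makes a claim after the step.
\item[(c)] At a fixed step, adding reports never decreases $N$. It strictly increases $N$ if it creates a claim on a confirmed phantom.
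\item[(d)] At a fixed step, deleting a report that lies below the top of its cell changes $F$ only if it cancels that cell's claim. It decreases $N$ by at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $m$ is proposed in $[l,r)$. No facility changes unless this cell has a top $\varphi\geq m$. In that case $\varphi$ remains a facility. The step adds $m$ if $[m,r)$ claims it. Otherwise it adds the largest report of $[l,m)$, if there is one. Since tops only decrease, the step cannot create a claim on $l$, though it may cancel one. If $l$ was claimed through a report $q$, then either $q<m$ or $q$ now claims $m$. So a cancelled claim always comes with an addition.

Confirming $m$ changes nothing unless $m$ is claimed and $[l,m)$ is nonempty. In that case the step keeps $m$, adds the largest report of $[l,m)$, and may cancel the claim on $l$. In either kind of step, the added point can equal $l$ only if $l$ was claimed, and then that claim is cancelled. This proves (a) and (b).

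If $m$ is pending, then $N$ is the sum of three terms:
\begin{itemize}
\item the number of nonempty cells that do not end at $m$;
\item the number of claims on confirmed phantoms;
\item the indicator that $m$ is claimed or that the cell ending at $m$ is nonempty.
\end{itemize}
If no phantom is pending, then $N$ is the number of nonempty cells plus the number of claims. Adding reports only raises tops and creates claims, so each term is monotone. This proves (c).

The first statement of (d) is immediate from the definitions. Cancelling a claim on a confirmed phantom decreases $N$ by $1$. Cancelling the claim on $m$ affects only the third term if the cell ending at $m$ is empty. If that cell is nonempty, only its own claim can be lost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Anonymity is clear. By Lemma~\ref{lem:steps}(a), we have $N_{T-1}(P)=k$ and $N_T(P)=k+1$ when $T$ is finite. When $T=\infty$, there are at most $k$ distinct reports. So at most $k+1$ facilities are opened.

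\vspace{5pt}\noindent
\emph{Strategyproofness.} Fix the grid, a profile $P$, and an agent $i$ at $p$ with positive cost. Then $T$ is finite. Let $[l,r)$ be her cell at the step whose facilities are returned, and let $\varphi$ be its top. Her cost is at most $\min\{p-l,\varphi-p\}$, so $l<p<\varphi$. Let $P'=(P_{-i},p')$. It suffices to show that the outcome on $P'$ has no facility in $(l,\varphi)$.

Set $s_0=T-1$ if the mechanism returns $F_{T-1}(P)$ and $[l,r)$ is the active cell of step $T$. Otherwise set $s_0=T$. In both cases, $[l,r)$ is a cell with top $\varphi$ after step $s_0$ on $P$.

We first show that $F_s(P')$ avoids $(l,\varphi)$ for all $s\leq s_0$. No phantom in this interval has been proposed, so a facility there would be the top of the cell containing $[l,r)$. If $\varphi$ is a report, it is another agent's report, and so this top is at least $\varphi$. Otherwise $\varphi=r$ is pending after step $s_0$ and is claimed through another agent's report $q\geq r$. For $s=s_0$, that claim persists on $P'$. For $s<s_0$, the cell containing $[l,r)$ also contains $q$. In each case there is no facility in $(l,\varphi)$.

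We may therefore assume that the mechanism continues past $s_0$ on $P'$, so that $N_{s_0}(P')\leq k$. We claim that
\begin{equation}\label{eq:full}
N_{s_0}(P')=k,\quad\text{and $[l,r)$ makes no claim after step $s_0$ on $P'$.}
\end{equation}
Suppose that $s_0=T$. Parts (c) and (d) of Lemma~\ref{lem:steps} give $N_T(P')\geq N_T(P_{-i})\geq k$. If $[l,r)$ made a claim on $P'$, then adding the report $p$ to $P'$ would change no facility. This would give $N_T(P')\geq N_T(P)=k+1$, a contradiction.

Suppose instead that $s_0=T-1$. Then $[l,r)$ makes no claim on $P$, so $N_{s_0}(P_{-i})=k$ by (d). The phantom $l$ is confirmed, because it is the left end of the next active cell. By (c), we have $N_{s_0}(P')\geq k$, with strict inequality if $l$ is claimed on $P'$. This proves~\eqref{eq:full}.

Now consider the first step $s>s_0$, if any, that changes the facilities in $[l,r)$ on $P'$. By~\eqref{eq:full} and parts (a) and (b), its active cell lies in $[l,r)$ and makes no claim before the step. Hence the step increases $N$, and $N_s(P')>k$. The mechanism therefore either stops before step $s$, or stops at step $s$ and returns $F_{s-1}(P')$. In all cases the outcome agrees with $F_{s_0}(P')$ on $[l,r)$, so it avoids $(l,\varphi)$.

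\vspace{5pt}\noindent
\emph{Approximation.} Let $L=2\,\OPT_k^e(P)$. Cover the reports by at most $k$ disjoint intervals $[a_j,b_j]$ of length at most $L$, which we call clusters. Let $d_1,d_2,\dots$ be the gaps between consecutive clusters, and let $Z=\bigcup_j[a_j-L,b_j]$.

If no phantom proposed by step $s$ lies in $Z$, then $N_s(P)\leq k$. To see this, charge to each cell its claim, and also its top when that top is not a claimed pending phantom. Each cluster lies in a single cell, and each cell is charged at most twice. A cell with only one cluster is charged at most once: if its top is a report, then a claim would put its left end in $Z$.

Let $D=2^{\ell^*+1}$, where $\ell^*$ is the level of step $T$, and let $D=0$ if $T=\infty$. By the previous paragraph, $\ell^*\geq\ell$ implies that $G_\ell$ meets $Z$. This has probability at most $2kL/2^\ell$. Therefore $\Pr[D\geq d]\leq 4kL/d$ for every $d>0$.

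When $T$ is finite, the top of an agent's cell lies between her and the largest report in her cell of $G_{\ell^*+1}$, which has length $D$. So every agent pays at most $kL+\sum_{j:\,d_j\leq D}d_j$. The expected egalitarian cost is thus at most
\[
kL+\sum_j d_j\cdot\frac{4kL}{d_j}\;\leq\;kL+4k(k-1)L\;\leq\;8k^2\,\OPT^e_k(P).\qedhere
\]
\end{proof}

\section{Minimizing the social cost without an extra facility}

We now consider mechanisms that open at most $k$ facilities. Section~\ref{sec:good} extracts from the lottery a deterministic mechanism that behaves well on a finite set of profiles. Section~\ref{sec:anchor} shows that this mechanism must serve the outermost agent of some group. Sections~\ref{sec:two} and~\ref{sec:three} derive the lower bounds, and Section~\ref{sec:tech} proves the main technical lemma.

\subsection{From a lottery to a deterministic mechanism}\label{sec:good}

Let $k\geq2$ and $\kappa=\min\{k,3\}$. We \emph{park} $k-\kappa$ agents at fixed distant locations and call the other $n'=n-k+\kappa$ agents \emph{active}. From now on, a profile lists only the active agents.

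We use integer scales $s_0=10,s_1,\dots,s_6$ with $s_{j+1}\geq100s_j$. The \emph{domain} consists of the integer profiles with all reports in $[-3s_6,3s_6]$. A \emph{landmark} is a number $\sum_{j=1}^6e_js_j$ with $e_j\in\{-2,\dots,2\}$. For $0\leq j\leq5$, an integer profile is \emph{$j$-clustered} if there are $\kappa$ landmarks, not necessarily distinct, such that every report is within $4s_j$ of one of them.

A deterministic mechanism $f$ on the domain is \emph{good} if it has the following properties.
\begin{enumerate}
\item[(G1)] It is strategyproof and opens at most $\kappa$ facilities.
\item[(G2)] If there are at most $\kappa$ distinct reports, every agent has cost $0$.
\item[(G3)] In a $j$-clustered profile, every agent has cost less than $s_{j+1}/100$.
\end{enumerate}
These properties are preserved by reflection about $0$.

\begin{lemma}\label{lem:good}
Consider a universally strategyproof mechanism with $k$ facilities and finite egalitarian ratio $\rho$, and let $\varepsilon>0$. There are scales with $s_1\geq1/\varepsilon$, and locations for the parked agents, such that the drawn mechanism induces a good $f$ with probability at least $1-\varepsilon$.
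\end{lemma}

\begin{proof}
A $j$-clustered profile has optimal egalitarian cost at most $4s_j$, wherever the parked agents are. There are at most $(5^6(8s_j+1))^{n'}$ such profiles, and this bound does not depend on the later scales. By Markov's inequality and a union bound, we can choose $s_{j+1}$ so large that (G3) fails for this $j$ with probability at most $\varepsilon/7$. We do so for $j=0,\dots,5$ in turn. Property (G2) holds almost surely, since it concerns finitely many profiles with optimum $0$.

If $k>3$, park the agents at $s_7,2s_7,\dots,(k-3)s_7$. Every profile in the domain then has optimum at most $3s_6$. For large enough $s_7$, with probability at least $1-\varepsilon/7$, all agents have cost less than $s_7/100$ in all these profiles. Each parked agent then occupies her own facility. Let $f$ return the facilities in $[-s_7/2,s_7/2]$. There are at most three, and they include the nearest facility of every active agent. So (G1) holds.
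\end{proof}

\subsection{The outermost agent is served}\label{sec:anchor}

Fix a good $f$. The following technical lemma considers a window that has room for only one facility. It says that if an agent is served when she moves far out, then she is served whenever she is the outermost agent. We defer its proof to Section~\ref{sec:tech}. The proof uses only strategyproofness, so the lemma also holds after a change of coordinates $\xi\mapsto o-\xi$ with $o\in\Z$.

\begin{lemma}\label{lem:outer}
Let $M$ be a set of at least two agents, let $i\in M$, and fix the reports outside $M$. Let $10\leq U\leq V$ be integers. For integers $5\leq a\leq t\leq V$, let $P(a,t)$ be the profile in which $M\setminus\{i\}$ reports $a$ and $i$ reports $t$. Assume that these profiles are in the domain and that:
\begin{enumerate}
\item[(H1)] every $P(a,t)$ has at most one facility in $(0,2V)$;
\item[(H2)] every $P(a,a)$ has a facility at $a$;
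\item[(H3)] for $5\leq a\leq U$, agent $i$ has cost less than $V-a-1$ in $P(a,V)$.
\end{enumerate}
Let $i\in Q\subseteq M$, fix the reports of $M\setminus Q$, and let $t\leq U$ be an integer. Suppose that some common report of the agents in $Q$ results in a facility in $[10,t]$. Then, whenever $i$ reports $t$ and the rest of $Q$ report integers in $[t/2+5,t]$, there is a facility within distance $4$ of $t$.
\end{lemma}

To obtain (H1), we need a facility that stays just outside the window. Fix an agent $z$, a set $E$ of $\kappa-2$ other agents, and a position $e\in\{s_6,-s_6\}$. Place $E$ at $e$ and $z$ at $-e$, and let the remaining agents, called \emph{central}, report integers in $[-s_5,s_5]$. Such a profile is $5$-clustered. So exactly one facility lies in $[-s_6/2,s_6/2]$, and it serves all the central agents. We call it the \emph{central facility}.

\begin{lemma}\label{lem:hull}
The central facility lies between the smallest and the largest central report.
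\end{lemma}

\begin{proof}
Suppose that the central facility $h$ exceeds the largest central report $t$. Move a central agent from $p<t$ to $t$, and let $h'$ be the new central facility. Strategyproofness at $p$ gives $|p-h'|\geq h-p$, and strategyproofness at $t$ gives $|t-h'|\leq h-t$. Together they force $h'=h$. After all central agents have moved to $t$, this contradicts (G2). The other side is symmetric.
\end{proof}

Let $W$ be a nonempty set of central agents. We call $W$ \emph{right-weak for $E$} if the central facility is at most $0$ when $W$ reports $5$ and the other central agents report $-5$. We call $W$ \emph{left-weak for $E$} if the central facility is at least $0$ when $W$ reports $-5$ and the others report $5$. Reflecting $f$ exchanges the two notions and replaces $e$ by $-e$.

\begin{lemma}\label{lem:dich}
If $W$ and $W'$ are disjoint, then $W$ is right-weak for $E$ or $W'$ is left-weak for $E$.
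\end{lemma}

\begin{proof}
If $W$ is not right-weak, the agents at $-5$ in its defining profile have cost more than $5$. Move those of them who are not in $W'$ to $5$. This gives the defining profile of $W'$. By Lemma~\ref{lem:joint}, there is still no facility in $[-5,0]$. By Lemma~\ref{lem:hull}, the central facility is positive.
\end{proof}

\begin{lemma}\label{lem:anchor}
Let $W$ be right-weak for $E$, with $|W|\geq2$. Place $E$ at $e$ and all agents outside $W\cup E$, including $z$, at $-5$. Whenever $W$ reports integers in $[5,s_5]$, there is a facility in $[-10,0]$. Moreover, (H1)--(H3) hold with $M=W$, any $i\in W$, $U=3s_4$, and $V=s_5$.
\end{lemma}

\begin{proof}
First keep $z$ at $-e$. Suppose that the central facility is at most $0$ when all of $W$ reports an integer $t\in[5,s_5]$. By Lemma~\ref{lem:joint}, no deviation by $W$ creates a facility in $(0,2t)$. If $t<s_5$ and $W$ reports $t+1$, the central facility is at most $t+1<2t$ by Lemma~\ref{lem:hull}, so it is again at most $0$. By induction, this holds for $t=s_5$. The same two lemmas then show that the central facility lies in $[-5,0]$ for all reports of $W$ in $[5,s_5]$.

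Now let $z$ report $-5$. She could deviate to $-e$, so her cost is at most $5$. This gives a facility in $[-10,0]$.

If $\kappa=3$, the profiles $P(a,t)$ are $5$-clustered, so another facility is near $e$. This proves (H1). Property (G2) gives (H2). For $a\leq3s_4$, the profile $P(a,s_5)$ is $4$-clustered, with landmarks $0$, $s_5$, and, if $\kappa=3$, also $e$. So (G3) gives (H3).
\end{proof}

\subsection{Two facilities}\label{sec:two}

\begin{theorem}\label{thm:two}
For $k=2$ and $n\geq5$, every universally strategyproof mechanism has utilitarian approximation ratio at least $(n-4)/4$.
\end{theorem}

\begin{proof}
We may assume that the ratio is finite, and apply Lemma~\ref{lem:good}. Here $E=\emptyset$. Fix $z$ and two disjoint sets $W,W'$ of $w=\lfloor(n-1)/2\rfloor$ other agents each. By Lemma~\ref{lem:dich}, after reflecting and exchanging the two sets if needed, with probability at least $(1-\varepsilon)/2$ the mechanism $f$ is good and $W$ is right-weak.

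Fix $i\in W$. Place $i$ at $t=2s_4$, the rest of $W$ at $t-s_1$, and everyone else at $-5$. The optimal utilitarian cost is at most $s_1$. On the event above, Lemma~\ref{lem:anchor} gives a facility in $[-10,0]$. Lemma~\ref{lem:outer} applies with $Q=M=W$, since the common report $t$ yields a facility at $t$. So the other facility is within distance $4$ of $t$, and each of the $w-1$ agents at $t-s_1$ pays at least $s_1-4$. The ratio is therefore at least
\[
\frac{1-\varepsilon}{2}\,(w-1)\Big(1-\frac4{s_1}\Big).
\]
Let $\varepsilon\to0$, and use $s_1\geq1/\varepsilon$ and $w-1\geq(n-4)/2$.
\end{proof}

\subsection{Three or more facilities}\label{sec:three}

\begin{theorem}\label{thm:three}
For $k\geq3$ and $n\geq k+21$, no universally strategyproof mechanism with $k$ facilities has a finite approximation ratio, for either objective.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:good}, it suffices to show that no good $f$ exists for $\kappa=3$ and $n'\geq24$. We construct a profile with two nearby groups of agents. Each group turns out to have a deviation that guarantees it a facility of its own.

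\vspace{5pt}\noindent
\emph{Choosing the agents.} Fix $z$ and $e=s_6$, and consider an agent $u\neq z$. If every set of five agents avoiding $z$ and $u$ is right-weak for $\{u\}$, give $u$ the label ``right'' and let $W_u=\emptyset$. Otherwise, let $W_u$ be such a set that is not right-weak, and give $u$ the label ``left''. By Lemma~\ref{lem:dich}, in both cases every set of five agents avoiding $z$, $u$, and $W_u$ is weak for $\{u\}$ on the side given by the label.

Some $12$ agents have the same label. After a reflection, we may assume that it is ``right''. These agents form $66$ pairs $\{u,u'\}$, and at most $60$ pairs have $u'\in W_u$ or $u\in W_{u'}$. Choose a pair for which neither holds. Then choose four agents $b,b',c,m$ outside $\{z,u,u'\}\cup W_u\cup W_{u'}$, and let $G=\{u,u',b,b',c,m\}$. The set $G\setminus\{u\}$ is right-weak for $\{u\}$, and $G\setminus\{u'\}$ is right-weak for $\{u'\}$.

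From now on, all active agents outside $G$ report $-5$. Let $x=2s_4$, and let $S$ be the profile with
\[
m\text{ at }s_1,\qquad c,b',u'\text{ at }x,\qquad b,u\text{ at }x+10.
\]

\noindent
\emph{Step 1: $S$ has a facility within distance $4$ of $x+10$.}
Move $u$ to $e$. By Lemma~\ref{lem:anchor}, we can apply Lemma~\ref{lem:outer} with $M=G\setminus\{u\}$ and $i=b$. Take $Q=M\setminus\{m\}$, with $m$ at $s_1$, and $t=x+10$. If $Q$ reports $s_4$, the profile is $1$-clustered, with landmarks $0$, $s_4$, and $e$. It therefore has a facility in $[10,t]$. The lemma gives a facility within distance $4$ of $x+10$ when $b$ reports $x+10$ and $c,b',u'$ report $x$. This profile is a deviation of $u$ from $S$, so strategyproofness proves the claim.

\vspace{5pt}\noindent
\emph{Step 2: a facility that stays at $y=x+2s_2$.}
Suppose that $b'$ and $u'$ report $y$, and that $b,u,c,m$ report any integers in $[y/2+5,y]$. We claim that there is a facility within distance $4$ of $y$. Move $u'$ to $e$, and apply Lemmas~\ref{lem:anchor} and~\ref{lem:outer} with $Q=M=G\setminus\{u'\}$, $i=b'$, and $t=y$. The common report $y$ yields a facility at $y$ by (G2). So the claim holds when $u'$ reports $e$. By strategyproofness, it also holds when she reports $y$.

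\vspace{5pt}\noindent
\emph{Step 3: $S$ has a facility within distance $4$ of $x$.}
Keep $b'$ and $u'$ at $y$, and use the reversed coordinate $\tau=y-5-\xi$, where $\xi$ is the original one. We check (H1)--(H3) in this coordinate for $M=\{b,u,c,m\}$, $i=c$, $U=2s_2$, and $V=s_3$.
\begin{itemize}
\item By Step 2, each $P(a,t)$ has a facility with $\tau<0$. Each $P(a,t)$ is also $3$-clustered, with landmarks $0$ and $x$. So it has a facility within $s_4/100$ of the agents at $\xi=-5$, and this facility has $\tau>2V$. This gives (H1).
\item Property (G2) gives (H2).
\item For $a\leq2s_2$, the profile $P(a,V)$ is $2$-clustered, with landmarks $0$, $x$, and $x-s_3$. So (G3) gives (H3).
\end{itemize}
Now take $Q=\{b,u,c\}$, with $m$ at $\xi=s_1$. Let $t=2s_2-5$, which is the $\tau$-coordinate of $x$. If $Q$ reports $\xi=x+s_2$, the profile is $1$-clustered, with landmarks $0$, $x+s_2$, and $y$. It therefore has a facility within $s_2/100$ of $\tau=s_2-5$, and hence with $\tau\in[10,t]$.

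By Lemma~\ref{lem:outer}, there is a facility within distance $4$ of $x$ when $c$ reports $x$ and $b,u$ report $x+10$. This profile arises from $S$ when $b'$ and $u'$ deviate from $x$ to $y$. Lemma~\ref{lem:joint} proves the claim.

\vspace{5pt}\noindent
\emph{The contradiction.} The profile $S$ is $0$-clustered, with landmarks $0$, $s_1$, and $x$. So it has one facility within $s_1/100$ of $-5$ and another within $s_1/100$ of $s_1$. Steps 1 and 3 give two further facilities. These four are distinct, which contradicts (G1).
\end{proof}

The \emph{robustness} of a mechanism with predictions is its worst ratio over all profiles and all predictions~\cite{ABGOT}. Fixing any one prediction gives the following consequence.

\begin{corollary}
Consider a mechanism with $k$ facilities that receives a prediction of any kind and is universally strategyproof for each prediction. If $k\geq3$ and $n\geq k+21$, its robustness is infinite for both objectives. If $k=2$ and $n\geq5$, its utilitarian robustness is at least $(n-4)/4$.
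\end{corollary}

\subsection{Proof of Lemma~\ref{lem:outer}}\label{sec:tech}

Let $A=M\setminus\{i\}$. By Lemma~\ref{lem:joint}, the agents of $A$ can be treated as one agent whenever they share a location. In $P(a,t)$, agent $i$ can report $a$, so by (H2) her cost is at most $t-a$. Her nearest facility thus lies in $[a,2t-a]\subseteq(0,2V)$. By (H1), it is the only facility in $(0,2V)$. We denote it by $h(a,t)$, and we call the pair $(a,t)$ \emph{low} if $h(a,t)\leq a+1$.

\vspace{5pt}\noindent
\emph{Step 1: no pair $(a_0,t)$ with $a_0\leq U$ and $t\geq a_0+3$ is low.}
We use three implications.
\begin{enumerate}
\item[(i)] If $(a,t)$ is low and $a<t$, then $(a+1,t)$ is low. Indeed, $A$ can deviate from $a+1$ to $a$, so its cost at $a+1$ is at most $1$.
\item[(ii)] If $(t-3,t)$ is low and $t<V$, then $(t-3,t+1)$ is low. In $P(t-3,t+1)$, the group $A$ can report $t+1$, so there is a facility in $[t-7,t+1]$. Since $t\geq8$, this facility is $h(t-3,t+1)$. Agent $i$ has cost at least $2$ in $P(t-3,t)$, so this facility is not in $(t-2,t+2)$. It is therefore at most $t-2$.
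\item[(iii)] If $(a,t)$ and $(a+1,t+1)$ are low and $a\leq t-4$, then $(a,t+1)$ is low. In $P(a,t+1)$, the group $A$ can report $a+1$, so its cost is at most $2$ and $h(a,t+1)\leq a+2$. Agent $i$ has cost at least $t-a-1$ in $P(a,t)$, so $h(a,t+1)\notin(a+1,t]$. It is therefore at most $a+1$.
\end{enumerate}
Suppose that $(a_0,t)$ is low, with $a_0+3\leq t<V$. By (i), $(a,t)$ is low for all $a_0\leq a\leq t$. By (ii), $(t-3,t+1)$ is low. Applying (iii) for $a=t-4,\dots,a_0$ shows that $(a_0,t+1)$ is low. By induction, any low pair $(a_0,t)$ with $t\geq a_0+3$ makes $(a_0,V)$ low. Agent $i$ then has cost at least $V-a_0-1$ in $P(a_0,V)$, contrary to (H3).

\vspace{5pt}\noindent
\emph{Step 2: if $i$ reports an integer $t\leq U$, there is no facility in $[5,t-3]$, whatever $A$ reports.}
Suppose that there is a facility at $h\in[5,t-3]$, and let $a=\lfloor h\rfloor$. Change the reports of $A$ to $a$, one at a time. An agent at $a$ could return to her previous report, so the distance from $a$ to the nearest facility never increases. At the end this distance is less than $1$. So $(a,t)$ is low, contrary to Step 1.

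\vspace{5pt}\noindent
\emph{Step 3: if all of $Q$ reports $t$, there is a facility within distance $4$ of $t$.}
Call a point an \emph{option} if it is a facility for some common report of $Q$. The domain is finite, so there are finitely many options. By Lemma~\ref{lem:joint}, it suffices to find an option within distance $4$ of $t$.

Let $\sigma$ be the largest option that is at most $t$. By assumption, $\sigma\geq10$. If $\sigma\geq t-4$, we are done. Otherwise, let $Q$ report $t'=\lceil\sigma\rceil+3\leq t-1$. The nearest facility $h$ satisfies $|h-t'|\leq t'-\sigma<4$, so $\sigma\leq h<t+3$. Step 2 gives $h>t'-3\geq\sigma$. By the choice of $\sigma$, it follows that $t<h<t+3$.

\vspace{5pt}\noindent
\emph{Step 4: the remaining agents of $Q$.}
Suppose that $i$ reports $t$, the rest of $Q$ report integers in $[t/2+5,t]$, and there is no facility in $[t-4,t+4]$. By Step 2, there is then no facility in $[5,t+4]$. An agent of $Q$ at $p<t$ has $p-5\geq t+4-p$, so her cost exceeds $t+4-p$. If she deviates to $t$, strategyproofness rules out a facility in $[2p-t-4,t+4]$, and this interval contains $[t-4,t+4]$. So we can move the agents of $Q$ to $t$ one at a time without creating a facility in $[t-4,t+4]$. This contradicts Step 3. \qed

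\section{Conclusion and Future Directions}

For several facilities on the line, the known gains from randomization depend on measuring incentives in expectation. Under universal strategyproofness, the utilitarian ratio is linear in $n$ for two facilities. For three or more facilities it is infinite once $n\geq k+21$, and predictions do not improve these worst-case bounds. Phantom points restore a finite ratio with one extra facility, which is the fewest possible.

Several questions remain. Theorem~\ref{thm:three} does not cover $k<n<k+21$, and its proof relies on agents sharing a location. For two facilities, we have not determined the leading constant, which lies between $1/4$ and $1$. We also do not know whether the ratio in Theorem~\ref{thm:upper} can be made independent of $k$, or whether one extra facility suffices for a deterministic mechanism.

\end{document}
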